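\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,url,cite}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfb}{\mathbf{b}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\chr}{char}

\title{Provable Multi-Dealer Secret Sharing: Decoding Interleaved Reed--Solomon Codes against Oblivious Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of Shamir secrets from an unlabeled mixture of shares produced by many dealers. In the scheme of Eldridge et al.\ (2024), each dealer holds $c$ random polynomials of degree less than $k$. The receiver must recover every dealer who contributed at least $t$ of the $N$ received shares. Their decoder is designed for $N$ up to about $t+c(t-k)$, but its correctness is heuristic. We give a deterministic polynomial-time decoder that provably succeeds throughout the range $N\le t+c(t-k)$. It works over every prime field, and over every finite field when $t\le 2k$. Only the dealer being recovered has to be random. The remaining shares may be chosen by an adversary who does not know that dealer's polynomials.

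When $t\le 2k$, we show that a single reduction of a polynomial lattice of rank $c+1$ suffices. This recovers all such dealers with $\widetilde O(c^3N)$ operations in $\F_q$, with failure probability at most $N/q$.

Finally, for fixed $c$, we decode against the same adversary whenever $t\ge k+(1+\epsilon)(Nk^c)^{1/(c+1)}$. Up to the factor $1+\epsilon$, this is the radius that Coppersmith and Sudan (2003) obtained for uniformly random errors.
\end{abstract}

\begin{IEEEkeywords}
Interleaved Reed--Solomon code, list decoding, oblivious adversary, secret sharing.
\end{IEEEkeywords}

\section{Introduction}

Secret sharing and error correction are closely related. The shares in Shamir's scheme~\cite{Shamir} form a codeword of a Reed--Solomon (RS) code, so a decoder for this code reconstructs the secret when some shares are wrong~\cite{MS81}. In recent applications the shares are sent anonymously, and most of those received belong to other secrets. The receiver must then decide which shares belong together, although any small set of them is uniformly distributed.

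Eldridge, Beck, Green, Heninger, and Jain~\cite{EBGHJ} formalized this task as \emph{multi-dealer secret sharing}. Their motivation was the misuse of location tracking tags. Each tag broadcasts shares of its identifier. An observer who collects only a few shares cannot link them, while a person who is followed for a long time collects enough to expose the tag. Bishop, Green, Ishai, Jain, and Lou~\cite{BGIJL} later studied reconstruction from mixed shares under computational assumptions.

In the scheme of~\cite{EBGHJ}, a dealer picks random polynomials $f_1,\dots,f_c\in\F_q[x]$ of degree at most $\kappa:=k-1$. A share is a point $(x,f_1(x),\dots,f_c(x))$. Given $N$ shares, the receiver has to find every dealer who produced at least $t$ of them. This is a list decoding problem for an interleaved RS code, and the Guruswami--Sudan algorithm~\cite{GS} solves it when $t>\sqrt{N\kappa}$. To bring $t$ closer to $k$, Eldridge et al.\ adapted the lattice method of Cohn and Heninger~\cite{CH}, aiming at
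\begin{equation}\label{eq:radius}
N-t\le c(t-k).
\end{equation}
The correctness of their decoder for several dealers is heuristic and is supported by experiments. To our knowledge, no efficient decoder was known to be correct on such mixtures throughout the range~\eqref{eq:radius}.

For a single codeword with \emph{uniformly random} errors, \eqref{eq:radius} is the collaborative decoding radius of Bleichenbacher, Kiayias, and Yung~\cite{BKY}; see also~\cite{SSB09}. In the same model, Coppersmith and Sudan~\cite{CS} decode when $t>k+(N\kappa^c)^{1/(c+1)}$. The algorithms of~\cite{CH,PR} remove the additive term $k$ under heuristic assumptions. Brakensiek, Chen, Dhar, and Zhang~\cite{BCDZ} allow up to $t-k$ of the errors to be adversarial. These results do not cover mixtures. The shares of a second dealer are far from independent, and the solution is no longer unique.

Worst-case list decoding offers another route. Parvaresh--Vardy codes and folded RS codes~\cite{PV,GR} can be decoded beyond the Johnson radius, but using them changes the scheme. For RS codes over prime fields, Brakensiek, Chen, Putterman, Zhang, and Zheng~\cite{BCPZZ} and Jeronimo~\cite{Jer} recently achieved list decoding whenever $t\ge k+\gamma N$, for any fixed $\gamma>0$. This already gives polynomial-time reconstruction when $(t-k)/N$ is a constant, with an exponent that depends on $\gamma$. It does not give polynomial time when $(t-k)/N$ tends to zero, as happens when the number of dealers grows.

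\begin{table}[t!]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Other shares & Condition & Time & Reference\\ \hline
Arbitrary & $t>\sqrt{N\kappa}$ & polynomial & \cite{GS}\\ \hline
Arbitrary, $q$ prime & $t\ge k+\gamma N$ & polynomial for fixed $\gamma$ & \cite{BCPZZ,Jer}\\ \hline
Uniformly random & $N-t\le c(t-k)$ & polynomial & \cite{BKY,SSB09}\\ \hline
Uniformly random & $t>k+(N\kappa^c)^{1/(c+1)}$ & polynomial for fixed $c$ & \cite{CS}\\ \hline
Other dealers (heuristic) & $N-t\lesssim c(t-k)$ & polynomial & \cite{EBGHJ}\\ \hline
Oblivious & $N-t\le c(t-k)$ & polynomial & Theorem~\ref{thm:main}\\ \hline
Oblivious & $N-t\le c(t-k)$, $t\le 2k$ & $\widetilde O(c^3N)$ & Theorem~\ref{thm:fast}\\ \hline
Oblivious & $t\ge\kappa+(1+\epsilon)((N-t)\kappa^c)^{1/(c+1)}$ & polynomial for fixed $c$ & Theorem~\ref{thm:mult}\\ \hline
\end{tabular}
\caption{Decoders that recover $c$ polynomials of degree at most $\kappa=k-1$ from $t$ correct shares out of $N$. ``Oblivious'' means that the polynomials are random and the other shares are arbitrary but independent of them.}
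\label{tab:comparison}
\end{table}

In this paper, we give a decoder that provably reaches~\eqref{eq:radius} on mixtures. The main point is that randomness of the codeword can take the place of randomness of the errors. We fix all other shares arbitrarily and show that one random codeword splits off from them as a direct summand of a space of linear relations. The other dealers may therefore be honest, correlated, or malicious. Table~\ref{tab:comparison} compares our results with earlier ones.

\subsection{Our results}

A \emph{message} is a tuple $\bff=(f_1,\dots,f_c)$ of polynomials of degree at most $\kappa$, where $k\ge2$. Its \emph{curve} is $\Gamma_\bff=\{(x,\bff(x)):x\in\F_q\}$. A subset of $\F_q^{c+1}$ is \emph{separated} if its points have distinct first coordinates. The decoder receives an unordered set $S\cup Z$ of $N$ points, where $S\subseteq\Gamma_\bff$ and $Z$ is the set of foreign shares.

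\begin{theorem}\label{thm:main}
Let $t>k$ and $r=\lceil t/k\rceil-1$, and suppose that $\chr(\F_q)>r$. There is a deterministic algorithm, using $\mathrm{poly}(N,c)$ field operations, with the following property. Let $Z$ be any separated set with $|Z|\le c(t-k)$. With probability at least $1-r(t-1)/q$ over a uniformly random message $\bff$, the algorithm outputs a list containing $\bff$ on every input $S\cup Z$ with $S\subseteq\Gamma_\bff$ and $|S|\ge t$.
\end{theorem}

The condition on the characteristic is automatic when $t\le2k$. It is also automatic when $q$ is prime, because a curve has $t$ points only if $q\ge t$.

For secret sharing one wants $t$ close to $k$. In that regime we obtain near-linear time. The notation $\widetilde O$ hides factors polylogarithmic in $N$ and $c$.

\begin{theorem}\label{thm:fast}
There is a deterministic algorithm, using $\widetilde O(c^3N)$ field operations, with the following property. Let $n>k$, and let $Z$ be any separated set with $|Z|\le c\min\{n-k,k\}$. With probability at least $1-(n-1)/q$ over a uniformly random message $\bff$, the algorithm outputs a list containing $\bff$ on every separated input $S\cup Z$ with $S\subseteq\Gamma_\bff$ and $|S|=n$.
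\end{theorem}

These two theorems solve the reconstruction problem for the scheme of~\cite{EBGHJ}. Mixtures are defined formally in Definition~\ref{def:mixture}.

\begin{cor}\label{cor:mdss}
Let $t,r,q$ be as in Theorem~\ref{thm:main}. From a mixture of $N\le t+c(t-k)$ shares, the messages of all honest dealers with at least $t$ shares can be recovered in polynomial time, with failure probability at most $rN/q$. If $t\le2k$, then $\widetilde O(c^3N)$ field operations suffice and the failure probability is at most $N/q$.
\end{cor}

For example, take $c=10$, $k=592$, $N=3150$, and $q\ge2^{22}$. The corollary applies with $t=825$ and gives failure probability below $10^{-3}$, whereas the Johnson radius requires $t\ge1365$. Our algorithms replace the decoder of~\cite{EBGHJ}; we make no claim about that particular procedure.

Finally, when $t$ is well above $2k$, the number of foreign shares can be exponential in $c$.

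\begin{theorem}\label{thm:mult}
Fix $c$. Let $\epsilon\in(0,1]$, $m=\lfloor c/\epsilon\rfloor+1$, and $E\ge1$, and suppose that
$$
t\ge\kappa+(1+\epsilon)(E\kappa^c)^{1/(c+1)}.
$$
There is an algorithm with expected running time $\mathrm{poly}(N,1/\epsilon,\log q)$ and the following property. Let $Z\subseteq\F_q^{c+1}$ be any set with $|Z|\le E$. With probability at least $1-mt/q^k$ over a uniformly random message $\bff$, the algorithm outputs a list containing $\bff$ on every input $S\cup Z$ with $S\subseteq\Gamma_\bff$ and $|S|\ge t$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:prelim} describes the model and collects three classical lemmas. Sections~\ref{sec:maxrank} and~\ref{sec:fibers} establish two properties of a generic message, and Section~\ref{sec:surj} combines them into the main rank statement. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proofmain} and discuss its hypotheses in Section~\ref{sec:hyp}. Section~\ref{sec:fast} proves Theorem~\ref{thm:fast} and Corollary~\ref{cor:mdss}, and Section~\ref{sec:mult} proves Theorem~\ref{thm:mult}.

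\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and interleaved Reed--Solomon codes}

We write $[c]=\{1,\dots,c\}$ and $\bfy=(y_1,\dots,y_c)$. Let $P_e$ be the space of polynomials in $x$ of degree at most $e$, with $P_e=\{0\}$ for $e<0$. Messages are the elements of $P_\kappa^c$. Their evaluations at a fixed set of distinct points form a $c$-interleaved RS code. For a point $p\in\F_q^{c+1}$, we denote its first coordinate by $x_p$. For a set $Z$, we put $x(Z)=\{x_p:p\in Z\}$.

The \emph{weighted degree} of a polynomial in $x$ and $\bfy$ gives weight $1$ to $x$ and weight $\kappa$ to each $y_a$. We use the following spaces of test polynomials. They contain only pure powers of the variables $y_a$, as in power decoding~\cite{SSB07}.

\begin{defn}
For integers $e$ and $r\ge1$, let
$$
V_{e,r}=P_e\oplus\bigoplus_{a=1}^{c}\bigoplus_{j=1}^{r}y_a^j\,P_{e-j\kappa}.
$$
For a message $\bff$, the \emph{restriction map} $\rho_\bff:V_{e,r}\to P_e$ is given by $\rho_\bff(Q)=Q(x,\bff(x))$.
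\end{defn}

Since $\deg f_a\le\kappa$, the substitution $\bfy\mapsto\bfy+\bff(x)$ preserves $V_{e,r}$. Every $Q\in V_{e,r}$ therefore has a unique \emph{expansion at $\bff$},
\begin{equation}\label{eq:expansion}
Q=h_0+\sum_{a=1}^{c}\sum_{j=1}^{r}h_{a,j}\,(y_a-f_a)^j,
\qquad h_0=\rho_\bff(Q),\quad h_{a,j}\in P_{e-j\kappa}.
\end{equation}

\subsection{Mixtures of shares}

An \emph{honest dealer} picks a uniformly random message $\bff$, and its secret is $\bff(0)$. Any $k-1$ shares at distinct nonzero evaluation points have uniform values that are independent of the secret. Secrets fixed in advance are treated in Remark~\ref{rmk:secrets}.

\begin{defn}[Mixture]\label{def:mixture}
An adversary chooses $N$ distinct evaluation points. It assigns each of them either to one of any number of honest dealers or to itself, and it chooses arbitrary values at its own points. The honest dealers then pick their messages independently and evaluate them at their points. The resulting unordered set of $N$ points is a \emph{mixture}.
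\end{defn}

In~\cite{EBGHJ} the evaluation points are random, so they may occasionally coincide. One can then discard all shares at repeated evaluation points. This step does not depend on the messages, so the remaining shares form a mixture.

\subsection{Algebraic tools}

\begin{lemma}[Schwartz--Zippel~\cite{Schwartz}]\label{lem:SZ}
Let $B$ be a nonzero polynomial of total degree at most $D$ over a field. If its variables are chosen independently and uniformly from sets of size $M$, then $B$ vanishes with probability at most $D/M$.
\end{lemma}

\begin{lemma}[Rado~\cite{Rado}]\label{lem:Rado}
Let $(A_z)_{z\in T}$ be a finite family of subsets of a finite-dimensional vector space. Suppose that, for every $T'\subseteq T$, the span of $\bigcup_{z\in T'}A_z$ has dimension at least $|T'|$. Then there are linearly independent vectors $v_z\in A_z$, one for each $z\in T$.
\end{lemma}

For a linear functional $\varphi$ on $P_d$ and $0\le e\le d$, define
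$$
\Ann_e(\varphi)=\{h\in P_e:\varphi(hg)=0\text{ for all }g\in P_{d-e}\}.
$$
This is the kernel of a Hankel matrix. The next lemma is Sylvester's theorem on binary forms, written in affine notation. The theorem says that the apolar ideal of $\varphi$ is generated by two coprime forms, of degrees $s$ and $d+2-s$. It holds in every characteristic.

\begin{lemma}[{Sylvester; see~\cite[Theorem 1.44]{IK}}]\label{lem:Sylvester}
Let $\varphi$ be a nonzero linear functional on $P_d$. There are an integer $s$ with $1\le s\le(d+2)/2$ and a nonzero $G\in P_s$ such that, for $0\le e\le d$:
\begin{enumerate}
\item $\Ann_e(\varphi)$ has codimension $\min\{e+1,\,d-e+1,\,s\}$ in $P_e$;
\item if $e\le d+1-s$, then $\Ann_e(\varphi)=G\cdot P_{e-s}$.
\end{enumerate}
\end{lemma}

\section{Achieving the Collaborative Decoding Radius}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix $t>k$ and put
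$$
d=t-2,\qquad u=t-k=d-\kappa+1.
$$
Let $r$ be an integer with $1\le r\le d/\kappa$ and $\chr(\F_q)>r$. Let $Z\subseteq\F_q^{c+1}$ be a separated set with
\begin{equation}\label{eq:Z}
|Z|\le c\min\{u,\,rk\}.
\end{equation}
We consider the test polynomials that vanish on $Z$, and those among them that are linear in $\bfy$:
$$
I=\{Q\in V_{d,r}:Q|_Z=0\},\qquad L=I\cap V_{d,1}.
$$
Since $\dim V_{d,1}=d+1+cu$, condition~\eqref{eq:Z} gives
\begin{equation}\label{eq:dimL}
\dim L\ge d+1.
\end{equation}
Our goal is to show that $\rho_\bff(I)=P_d$ for most messages $\bff$. Up to and including Proposition~\ref{prop:surj}, all spaces and messages are taken over the algebraic closure $K$ of $\F_q$.

\subsection{Messages of maximum rank}\label{sec:maxrank}

Let $W$ be a subspace of $V_{d,r}$. We say that $\bff$ has \emph{maximum rank on $W$} if it maximizes $\dim\rho_\bff(W)$. Such messages form a nonempty Zariski-open subset of $P_\kappa^c$. The following lemma adapts a perturbation argument for spaces of matrices of bounded rank, which goes back to Flanders~\cite{Flanders}.

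\begin{lemma}\label{lem:tangent}
Let $\bff$ have maximum rank on $W$, and let $a\in[c]$ and $j\in[r]$. Suppose that the expansion~\eqref{eq:expansion} of some $Q\in W$ satisfies $h_0=h_{a,1}=\dots=h_{a,j-1}=0$. Then $h_{a,j}\cdot P_{j\kappa}\subseteq\rho_\bff(W)$.
\end{lemma}

\begin{proof}
Fix $g\in P_\kappa$. For $\eta\in K$, let $\bff_\eta$ be obtained from $\bff$ by adding $\eta g$ to $f_a$. By~\eqref{eq:expansion},
$$
\rho_{\bff_\eta}(Q)=\eta^jw(\eta),\qquad\text{where}\quad w(\eta)=\sum_{i=j}^{r}\eta^{i-j}h_{a,i}\,g^i .
$$
Choose $Q_1,\dots,Q_b\in W$ whose images form a basis of $\rho_\bff(W)$. For $\eta\ne0$, the $b+1$ vectors
$$
\rho_{\bff_\eta}(Q_1),\ \dots,\ \rho_{\bff_\eta}(Q_b),\ w(\eta)
$$
lie in $\rho_{\bff_\eta}(W)$, which has dimension at most $b$. Their minors of order $b+1$ are polynomials in $\eta$ that vanish for all $\eta\neq0$, so they also vanish at $\eta=0$. Hence $w(0)=h_{a,j}\,g^j$ lies in $\rho_\bff(W)$.

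Since $\chr(K)>j$, polarization expresses any product of $j$ elements of $P_\kappa$ as a linear combination of $j$-th powers. These products span $P_{j\kappa}$, and the lemma follows.
\end{proof}

\subsection{Vertical fibers}\label{sec:fibers}

We next show that a generic curve imposes independent conditions on $L$ above any few evaluation points of $Z$. This is where we use that $Z$ is separated.

\begin{lemma}\label{lem:fibers}
Let $T\subseteq x(Z)$ with $|T|\le k$. The messages $\bff$ for which the functionals $Q\mapsto Q(z,\bff(z))$, $z\in T$, are linearly independent on $L$ form a nonempty Zariski-open set.
\end{lemma}

\begin{proof}
The set is open because it is defined by the nonvanishing of some minor. A message can take arbitrary values at $k$ points. It therefore suffices to find $\mathbf{w}_z\in K^c$ such that the evaluations at the points $(z,\mathbf{w}_z)$ are independent on $L$.

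Fix a nonempty $T'\subseteq T$ and put $\tau=|T'|$, so that $\tau\le k\le d+1$. Let $L'$ consist of those $Q\in L$ that vanish identically on $T'\times K^c$. By Lemma~\ref{lem:Rado}, it is enough to prove that
\begin{equation}\label{eq:Hall}
\dim L-\dim L'\ge\tau.
\end{equation}

Let $Z'$ be obtained from $Z$ by removing the $\tau$ points above $T'$, and let $\Lambda_e=\{Q\in V_{e,1}:Q|_{Z'}=0\}$. A polynomial vanishes on $T'\times K^c$ exactly when it is divisible by $\prod_{z\in T'}(x-z)$, and this product has no zero on $Z'$. Therefore
$$
\dim L'=\dim\Lambda_{d-\tau},\qquad\dim L\ge\dim\Lambda_d-\tau.
$$
Put $n_e=\dim\Lambda_e-\dim\Lambda_{e-1}$. Multiplication by $x$ raises the weighted degree by exactly one, so it embeds $\Lambda_e/\Lambda_{e-1}$ into $\Lambda_{e+1}/\Lambda_e$. Thus $n_e$ is nondecreasing in $e$.

If $n_{d-\tau+1}\ge2$, then $\dim\Lambda_d-\dim\Lambda_{d-\tau}\ge2\tau$, and~\eqref{eq:Hall} follows. Otherwise $n_e\le1$ for all $e\le d-\tau$. Since $\Lambda_{-1}=\{0\}$, this gives $\dim L'\le d-\tau+1$, and~\eqref{eq:Hall} follows from~\eqref{eq:dimL}.
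\end{proof}

\subsection{Surjectivity of the restriction map}\label{sec:surj}

If $\rho_\bff(I)\neq P_d$, then some nonzero functional annihilates $\rho_\bff(I)$. We split according to its Hankel rank. A large rank forces $I$ to be too small, and a small rank contradicts Lemma~\ref{lem:fibers}.

\begin{prop}\label{prop:surj}
There is a message $\bff$ over $K$ with $\rho_\bff(I)=P_d$.
\end{prop}

\begin{proof}
Finitely many nonempty open subsets of an affine space over $K$ have a common point. We may therefore choose $\bff$ that has maximum rank on both $I$ and $L$, and that lies in the set of Lemma~\ref{lem:fibers} for every $T\subseteq x(Z)$ with $|T|\le k$.

Suppose that a nonzero functional $\varphi$ on $P_d$ vanishes on $\rho_\bff(I)$. It then vanishes on $\rho_\bff(L)$ as well. Let $s$ and $G$ be given by Lemma~\ref{lem:Sylvester}.

\emph{Case 1: $s\ge\min\{k,u\}$.} List the coefficients in~\eqref{eq:expansion} with $h_0$ first, followed by the $h_{a,j}$ in order of nondecreasing $j$. Filter $I$ by requiring these coefficients to vanish one after another. The first quotient of the filtration is $\rho_\bff(I)$, which is a proper subspace of $P_d$. By Lemma~\ref{lem:tangent}, the quotient belonging to $h_{a,j}$ embeds into $\Ann_{d-j\kappa}(\varphi)$.

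By Lemma~\ref{lem:Sylvester}, the codimension of $\Ann_{d-j\kappa}(\varphi)$ in $P_{d-j\kappa}$ is
$$
\min\{d-j\kappa+1,\ j\kappa+1,\ s\}\ \ge\ \min\{d-j\kappa+1,\ k\}.
$$
Here we used $j\kappa+1\ge k$ and $d-j\kappa+1\le u$. Consequently,
$$
|Z|\ \ge\ \dim V_{d,r}-\dim I\ \ge\ 1+c\sum_{j=1}^{r}\min\{d-j\kappa+1,\ k\}.
$$
Since $r\kappa\le d$, each term with $j<r$ equals $k$. The sum is thus either $rk$ or
$$
(r-1)k+d-r\kappa+1\ \ge\ d-\kappa+1=u.
$$
In both cases we contradict~\eqref{eq:Z}.

\emph{Case 2: $s<\min\{k,u\}$.} Now $s\le u-1\le d+1-s$. Lemma~\ref{lem:Sylvester} gives
\begin{equation}\label{eq:small}
\Ann_{u-1}(\varphi)=G\cdot P_{u-1-s}\qquad\text{and}\qquad\varphi(G\cdot P_{d-s})=0.
\end{equation}
Identify the kernel of $\rho_\bff$ on $L$ with
$$
H=\Big\{\bfh\in P_{u-1}^c:\ \sum_{a=1}^{c}h_a\cdot(y_a-f_a)\text{ vanishes on }Z\Big\}.
$$
We have $H\neq\{0\}$, by~\eqref{eq:dimL} and $\dim\rho_\bff(L)\le d$. Apply Lemma~\ref{lem:tangent} with $W=L$ and $j=1$. It shows that every component of every element of $H$ lies in $\Ann_{u-1}(\varphi)=G\cdot P_{u-1-s}$.

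Let $\bfh$ be a nonzero element of $H$ for which $e=\max_a\deg h_a$ is smallest. The vector $x^{u-1-e}\bfh$ lies in $H$ and has a component of degree exactly $u-1$. This forces $\deg G=s$.

Let $z\in K$ be a root of $G$. Then $\bfh/(x-z)$ is a polynomial vector of degree smaller than $e$, and it satisfies the defining condition of $H$ at every point $p\in Z$ with $x_p\ne z$. If $z$ is a multiple root of $G$, then $\bfh/(x-z)$ still vanishes at $z$, so it also satisfies the condition at a point with $x_p=z$. By the minimality of $e$, every root of $G$ is therefore simple and belongs to $x(Z)$.

Let $T\subseteq x(Z)$ be the set of roots of $G$, so that $|T|=s<k$. The space $G\cdot P_{d-s}$ is the common kernel in $P_d$ of the evaluations at the elements of $T$. By~\eqref{eq:small}, there are scalars $\beta_z$, not all zero, such that $\varphi(h)=\sum_{z\in T}\beta_zh(z)$. Since $\varphi$ vanishes on $\rho_\bff(L)$,
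$$
\sum_{z\in T}\beta_z\,Q(z,\bff(z))=0\qquad\text{for all }Q\in L.
$$
This contradicts the choice of $\bff$.
\end{proof}

From now on, spaces and messages are again over $\F_q$.

\begin{cor}\label{cor:prob}
There is a nonzero polynomial $B$ over $\F_q$ in the coefficients of $\bff$, of total degree at most $r(t-1)$, such that $B(\bff)\neq0$ implies $\rho_\bff(I)=P_d$. In particular, a uniformly random message satisfies $\rho_\bff(I)=P_d$ with probability at least $1-r(t-1)/q$.
\end{cor}

\begin{proof}
A basis of $I$ over $\F_q$ is also a basis over $K$. In this basis, the entries of the matrix of $\rho_\bff$ are polynomials over $\F_q$, of degree at most $r$, in the coefficients of $\bff$. By Proposition~\ref{prop:surj}, some minor $B$ of order $d+1=t-1$ is a nonzero polynomial. Now apply Lemma~\ref{lem:SZ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

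Like Coppersmith and Sudan~\cite{CS}, we locate the correct points through the linear relations among their vectors of monomials. For $Y\subseteq\F_q^{c+1}$, define
$$
\Rel(Y)=\Big\{v\in\F_q^{Y}:\ \sum_{p\in Y}v_p\,Q(p)=0\text{ for all }Q\in V_{d,r}\Big\}.
$$
For $Y'\subseteq Y$, we regard $\Rel(Y')$ as a subspace of $\Rel(Y)$. In our setting the foreign shares may satisfy many relations of their own. The next lemma shows that these can be separated from the relations on the curve.

\begin{lemma}\label{lem:split}
Suppose that $\rho_\bff(I)=P_d$, and let $S\subseteq\Gamma_\bff$ with $|S|\ge t$. Then $S\cap Z=\varnothing$ and
$$
\Rel(S\cup Z)=\Rel(S)\oplus\Rel(Z).
$$
Moreover, $\Rel(S)$ has dimension $|S|-t+1$ and minimum Hamming weight $t$.
\end{lemma}

\begin{proof}
Some $Q\in I$ has $\rho_\bff(Q)=1$. This polynomial equals $1$ on $S$ and $0$ on $Z$, so the two sets are disjoint.

For $p\in S$ we have $Q(p)=\rho_\bff(Q)(x_p)$. Hence $\Rel(S)$ is the dual of the RS code of dimension $d+1=t-1$ on $x(S)$. This gives the last assertion.

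Let $v\in\Rel(S\cup Z)$. Testing $v$ against the elements of $I$ gives $\sum_{p\in S}v_p\,h(x_p)=0$ for all $h\in\rho_\bff(I)=P_d$. Thus the restriction of $v$ to $S$ lies in $\Rel(S)$, and the rest of $v$ lies in $\Rel(Z)$.
\end{proof}

\begin{algorithm}[h]
\caption{Decoding by connected components}
\label{alg:components}
\KwIn{A set $Y\subseteq\F_q^{c+1}$ and integers $t>k$.}
\KwOut{A list of messages.}
Set $d=t-2$ and $r=\lceil t/k\rceil-1$.\\
Compute the basis of $\Rel(Y)$ in reduced row echelon form.\\
Form a graph on $Y$ by joining two points whenever some basis vector is nonzero at both.\\
\For{each connected component $C$ with $|C|\ge t$}{
If $C\subseteq\Gamma_{\mathbf g}$ for a message $\mathbf g$, which is checked by interpolation, then output $\mathbf g$.
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=\lceil t/k\rceil-1$ we have $r\ge1$ and $t-k\le rk\le t-1$. Hence $r\kappa\le t-2=d$, and~\eqref{eq:Z} reads $|Z|\le c(t-k)$. By Corollary~\ref{cor:prob}, it suffices to show that Algorithm~\ref{alg:components} outputs $\bff$ whenever $\rho_\bff(I)=P_d$.

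The two summands in Lemma~\ref{lem:split} have disjoint supports. By the uniqueness of the reduced row echelon form, the basis in Line~2 is the union of the echelon bases of $\Rel(S)$ and $\Rel(Z)$. Thus no edge joins $S$ to $Z$.

The basis of $\Rel(S)$ has $|S|-t+1$ pivots and leaves $t-1$ other positions in $S$. Each basis vector is supported on its own pivot and these $t-1$ positions. It has weight at least $t$, so it is nonzero on all of them. Hence $S$ is a connected component, and $\bff$ is output.

Finally, $\dim V_{d,r}\le(1+cr)t$ and $r<t\le N$. Gaussian elimination therefore takes $\mathrm{poly}(N,c)$ operations.
\end{proof}

\subsection{On the hypotheses}\label{sec:hyp}

\begin{rmk}[The radius]
For $t\le2k$, the bound $|Z|\le c(t-k)$ is sharp for this method. Let $Z$ be a separated set with one point of value $\mathbf 0$ and, for each $a\in[c]$, with $t-k$ points whose value is the $a$-th unit vector. Testing against $y_aP_{u-1}$ and then against $1$ shows that $\Rel(Z)=\{0\}$. For any $S\subseteq\Gamma_\bff$ disjoint from $Z$ with $|S|\ge t$,
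$$
\dim\Rel(S\cup Z)\ge|S|+|Z|-\dim V_{d,1}=|S|-t+2>\dim\Rel(S).
$$
So $S$ is not a component, whatever the message $\bff$ is.
\end{rmk}

\begin{rmk}[Independence]
Removing the independence of $Z$ from $\bff$ would give a worst-case list decoder for ordinary RS codes with the same radius. Indeed, let $(x_i,w_i)_{i\le N}$ be a word that agrees with an unknown $g\in P_\kappa$ in $t$ places. Pick a random message $\bff'$ and form the points $(x_i,\bff'(x_i)+(w_i,0,\dots,0))$. Then $t$ of them lie on the curve of the uniformly random message $\bff'+(g,0,\dots,0)$.
\end{rmk}

\begin{rmk}[Prescribed secrets]\label{rmk:secrets}
A small change to the scheme handles a secret $\boldsymbol\sigma\in\F_q^c$ that is fixed in advance and may be known to the adversary. Put $D=r(t-1)$ and write $f_a=\sum_if_{a,i}x^i$. The dealer chooses the nonconstant coefficients uniformly and sets $f_{a,0}=\sigma_a-f_{a,\kappa}^{D+1}$. The coefficients $f_{a,1},\dots,f_{a,\kappa-1}$ make any $k-2$ shares at distinct nonzero points uniform.

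To see that decoding still works, rewrite the polynomial $B$ of Corollary~\ref{cor:prob} using the variables $w_a=\sigma_a-f_{a,0}$. Since $\deg B\le D$, the substitution $w_a=f_{a,\kappa}^{D+1}$ sends distinct monomials to distinct monomials. The result is a nonzero polynomial of degree at most $D(D+1)$. Hence Theorem~\ref{thm:main} holds for this dealer with failure probability at most $D(D+1)/q$.
\end{rmk}

\section{Near-Linear Time Decoding Algorithm}\label{sec:fast}

In this section we prove Theorem~\ref{thm:fast}. We describe the relation space by a polynomial lattice and then read the dealers off one reduced basis. Throughout, the input is a separated set $Y=\{(x_i,\bfy_i):i\in[N]\}$, and we identify its points with their indices.

\subsection{The key-equation lattice}

Let $F=\prod_{i=1}^N(x-x_i)$, and let $R_a\in P_{N-1}$ satisfy $R_a(x_i)=y_{i,a}$ for all $i$. Consider the $\F_q[x]$-module
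$$
\mathcal M=\{(x^\kappa\lambda,\omega_1,\dots,\omega_c):\ \lambda,\omega_a\in\F_q[x],\ \ \omega_a\equiv\lambda R_a\pmod F\text{ for all }a\}.
$$
This is the usual module of solutions to the key equations of collaborative decoding~\cite{BKY,SSB09}. It has rank $c+1$. A basis consists of $(x^\kappa,R_1,\dots,R_c)$ and the vectors whose only nonzero entry is $F$, in one of the last $c$ positions.

The degree of a vector is the largest degree of its entries. Let $\mathcal M_D$ be the space of vectors in $\mathcal M$ of degree at most $D$. We need two standard facts about polynomial lattices.

\begin{lemma}[{\cite[Section 6.3]{Kailath}, \cite{GSSV}}]\label{lem:reduced}
A row reduced basis $\bfb_0,\dots,\bfb_c$ of $\mathcal M$ can be computed deterministically with $\widetilde O(c^3N)$ field operations. If $\delta_\nu=\deg\bfb_\nu$, then for every $D$ the vectors $x^l\bfb_\nu$ with $l\ge0$ and $l+\delta_\nu\le D$ form an $\F_q$-basis of $\mathcal M_D$.
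\end{lemma}

\begin{lemma}\label{lem:duality}
Let $k<n\le N$ and $D=N-n+\kappa$, and define $\Rel(Y)$ using $V_{n-2,1}$. Then
$$
(x^\kappa\lambda,\omega_1,\dots,\omega_c)\longmapsto\big(\lambda(x_i)/F'(x_i)\big)_{i\in[N]}
$$
is an isomorphism from $\mathcal M_D$ onto $\Rel(Y)$.
\end{lemma}

\begin{proof}
By the duality of RS codes, a vector $v$ is orthogonal to the evaluations of $P_e$ exactly when $v_i=h(x_i)/F'(x_i)$ for some $h\in P_{N-e-2}$. Apply this to $v$ with $e=n-2$, and to each vector $(v_iy_{i,a})_i$ with $e=n-2-\kappa$. We find that $v\in\Rel(Y)$ exactly when there are $\lambda\in P_{N-n}$ and $\omega_a\in P_D$ with
$$
v_i=\lambda(x_i)/F'(x_i),\qquad\omega_a(x_i)=\lambda(x_i)\,y_{i,a}\qquad\text{for all }i\text{ and }a.
$$
Since $D<N$, these polynomials are determined by $v$.
\end{proof}

\subsection{Decoder for many dealers}

Write the first entry of $\bfb_\nu$ as $x^\kappa\lambda_\nu$. For $i\in[N]$, define
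$$
\delta(i)=\min\{\delta_\nu:\lambda_\nu(x_i)\neq0\}.
$$
The minimum exists because $\mathcal M$ contains a vector with $\lambda=1$.

\begin{defn}[Signature]
The \emph{signature} of $i$ consists of $\delta(i)$ and the vector $(\lambda_\nu(x_i))_{\nu:\,\delta_\nu=\delta(i)}$, scaled so that its first nonzero entry is $1$.
\end{defn}

\begin{algorithm}[h]
\caption{Decoding by signatures}
\label{alg:signatures}
\KwIn{A separated set $Y\subseteq\F_q^{c+1}$ and an integer $k$.}
\KwOut{A list of messages.}
Compute a row reduced basis of $\mathcal M$.\\
Evaluate $\lambda_0,\dots,\lambda_c$ at $x_1,\dots,x_N$, and group the points by signature.\\
\For{each group $C$ with $|C|>k$}{
If $C\subseteq\Gamma_{\mathbf g}$ for a message $\mathbf g$, then output $\mathbf g$.
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Apply Corollary~\ref{cor:prob} and Lemma~\ref{lem:split} with $t=n$ and $r=1$. Except with probability $(n-1)/q$, we get $\Rel(Y)=\Rel(S)\oplus\Rel(Z)$, where $\Rel(S)$ is spanned by one vector with support exactly $S$. We show that $S$ is then one of the groups formed by Algorithm~\ref{alg:signatures}.

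Put $D=N-n+\kappa$. Let $\ell_i$ be the functional on $\mathcal M_D$ that sends $(x^\kappa\lambda,\omega_1,\dots,\omega_c)$ to $\lambda(x_i)$. By Lemma~\ref{lem:duality}:
\begin{enumerate}
\item[(a)] the functionals $\ell_i$ with $i\in S$ are nonzero and pairwise proportional;
\item[(b)] some $\mathbf w\in\mathcal M_D$ satisfies $\ell_i(\mathbf w)\neq0$ for $i\in S$ and $\ell_i(\mathbf w)=0$ for $i\notin S$.
\end{enumerate}

Suppose that $\delta_\nu<D$, so that both $\bfb_\nu$ and $x\bfb_\nu$ lie in $\mathcal M_D$. By~(a), the vectors $(\lambda_\nu(x_i))_{i\in S}$ and $(x_i\lambda_\nu(x_i))_{i\in S}$ are multiples of one vector with no zero entry. The $x_i$ are distinct and $|S|\ge2$, so $\lambda_\nu(x_i)=0$ for all $i\in S$. Since $\ell_i\neq0$, Lemma~\ref{lem:reduced} now gives $\delta(i)=D$ for every $i\in S$.

Next, let $i$ be any point with $\delta(i)=D$. Then $\ell_i$ vanishes on every basis vector $x^l\bfb_\nu$ with $\delta_\nu<D$. The remaining basis vectors of $\mathcal M_D$ are the $\bfb_\nu$ with $\delta_\nu=D$, on which $\ell_i$ takes the values $\lambda_\nu(x_i)$. Hence two such points have the same signature if and only if their functionals are nonzero multiples of each other. By~(a), all points of $S$ have the same signature. By~(b), no other point has that signature.

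For the running time, Line~1 costs $\widetilde O(c^3N)$ by Lemma~\ref{lem:reduced}. With fast interpolation and multipoint evaluation~\cite{vzGG}, computing $F$ and the $R_a$ and carrying out the other lines costs $\widetilde O(cN)$, since the groups are disjoint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mdss}]
Fix an honest dealer with $n\ge t$ shares, and condition on the messages of all other dealers. The other shares then form a fixed separated set $Z$ with $|Z|\le N-t\le c(t-k)$, while the message of this dealer remains uniform. By Theorem~\ref{thm:main}, it is missed with probability at most $r(t-1)/q$. There are at most $N/t$ such dealers, which proves the first assertion.

If $t\le2k$, then $c(t-k)\le c\min\{n-k,k\}$. By Theorem~\ref{thm:fast}, one run of Algorithm~\ref{alg:signatures} misses this dealer with probability at most $(n-1)/q$. The numbers $n$ add up to at most $N$, which proves the second assertion.
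\end{proof}

\section{Decoding with Multiplicities}\label{sec:mult}

In this section we prove Theorem~\ref{thm:mult}. The algorithm uses multivariate interpolation with multiplicities, as in~\cite{CS,PV,CH}. The step left heuristic in~\cite{CH} is to show that the resulting equations determine the message. We prove that a random message is an isolated solution, and that this is enough to find it. Let $\Omega$ be the algebraic closure of $\F_q(x)$. We view messages as points of $\Omega^c$.

\subsection{Finding isolated solutions}

The next lemma is an application of Canny's generalized characteristic polynomial~\cite{Canny}. We include a proof that works over every finite field.

\begin{lemma}\label{lem:isolated}
Fix $c$. Let $B_1,\dots,B_b\in\F_q[x,\bfy]$ have total degree at most $\Delta$, where $\Delta\geq k$. In expected time $\mathrm{poly}(b,\Delta,\log q)$, one can compute a list containing every message that is an isolated point of their common zero set in $\Omega^c$.
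\end{lemma}

\begin{proof}
Let $\bff$ be such a message. We first reduce to $c$ equations. Let $\Xi\subseteq\F_q[x]$ be a set of $b\Delta^c$ polynomials of degree $O(\log(b\Delta))$, and put $C_\xi=\sum_{i=1}^b\xi^{i-1}B_i$ for $\xi\in\Xi$.

Let $0\le j<c$. Suppose that $\xi_1,\dots,\xi_j$ have been chosen so that every irreducible component through $\bff$ of the zero set of $C_{\xi_1},\dots,C_{\xi_j}$ has dimension at most $c-j$. By B\'ezout's inequality~\cite{Heintz}, there are at most $\Delta^j$ such components. Since $\bff$ is isolated, each one of positive dimension contains a point at which some $B_i$ is nonzero. At that point, $C_\xi$ vanishes for at most $b-1$ values of $\xi$. So for some $\xi_{j+1}\in\Xi$, the polynomial $C_{\xi_{j+1}}$ vanishes identically on none of the components of positive dimension. After $c$ steps, $\bff$ is an isolated zero of $C_{\xi_1},\dots,C_{\xi_c}$. The algorithm tries all tuples in $\Xi^c$.

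For such a tuple, introduce a variable $\zeta$ and consider the system
\begin{equation}\label{eq:perturbed}
y_a^{\Delta+1}+\zeta\,C_{\xi_a}(\bfy)=0,\qquad a\in[c].
\end{equation}
Let $\boldsymbol\mu$ be the vector of all monomials in $\bfy$ whose individual degrees are at most $\Delta$. Replacing $y_a^{\Delta+1}$ by $-\zeta C_{\xi_a}$ lowers the total degree in $\bfy$. In at most $c\Delta+1$ rounds of such replacements, we obtain matrices $M_a$ over $\F_q[x,\zeta]$ such that $y_a\boldsymbol\mu=M_a\boldsymbol\mu$ at every solution of~\eqref{eq:perturbed}. One entry of $\boldsymbol\mu$ is $1$. Hence the polynomial
$$
\chi_a(\zeta,y_a)=\det(y_a\,\mathrm{Id}-M_a)
$$
vanishes at every solution. Let $e_a$ be its degree in $\zeta$, and let $\chi_a^*\in\F_q[x,y_a]$ be the coefficient of $\zeta^{e_a}$, which is nonzero.

We claim that $\chi_a^*(x,f_a)=0$. Consider the variety in $\Omega^{c+1}$, with coordinates $(\eta,\bfy)$, defined by the $c$ equations $\eta\,y_a^{\Delta+1}+C_{\xi_a}(\bfy)=0$. Let $X$ be an irreducible component through $(0,\bff)$. It has dimension at least one. It is not contained in the hyperplane $\eta=0$, because $\bff$ is isolated there. The polynomial $\eta^{e_a}\chi_a(1/\eta,y_a)$ vanishes on the dense part of $X$ where $\eta\ne0$, and hence on all of $X$. Evaluating it at $(0,\bff)$ proves the claim.

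We find all roots of $\chi_a^*$ in $P_\kappa$ by the algorithm of~\cite{RR}, and we output every tuple of such roots. For fixed $c$, all matrix sizes, degrees, and list sizes are polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}}

Let $J$ be the space of polynomials of weighted degree less than $mt$ that vanish with multiplicity at least $m$ at every received point. The algorithm computes a basis of $J$ and applies Lemma~\ref{lem:isolated} with $\Delta=mt$. It keeps the messages whose curves contain at least $t$ received points. We must show that $\bff$ is an isolated common zero of $J$ with the stated probability.

If $Q\in J$, then $Q(x,\bff(x))$ has degree less than $mt$ and has at least $t$ roots of multiplicity $m$. Thus it is zero, and $\bff$ is a common zero of $J$.

To isolate $\bff$, we multiply a polynomial that vanishes on $Z$ by powers of $y_a-f_a$. This is in the spirit of~\cite{CS}, where the same additive term appears in the radius. Put $\theta=(E\kappa^c)^{1/(c+1)}$. The number of monomials of weighted degree at most $(m+c)\theta$ is at least the volume of the corresponding simplex, which is
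$$
\frac{((m+c)\theta)^{c+1}}{(c+1)!\,\kappa^c}=\frac{E\,(m+c)^{c+1}}{(c+1)!}>E\binom{m+c}{c+1}.
$$
Vanishing with multiplicity $m$ at one point imposes $\binom{m+c}{c+1}$ linear conditions. So there is a nonzero $Q_0$ of weighted degree at most $(m+c)\theta$ that vanishes with multiplicity $m$ on $Z$. We fix $Q_0$ as a function of $Z$ alone.

Since $c<\epsilon m$,
$$
(m+c)\theta+m\kappa<m\big((1+\epsilon)\theta+\kappa\big)\le mt.
$$
Hence $Q_0\cdot(y_a-f_a)^m\in J$ for every $a\in[c]$. Off the hypersurface $Q_0=0$, the only common zero of these $c$ polynomials is $\bff$. Thus $\bff$ is isolated whenever $Q_0(x,\bff(x))\neq0$.

Finally, $Q_0$ is a nonzero polynomial in $\bfy$ over $\F_q(x)$ of degree less than $mt$. The $f_a$ are independent and uniform in a subset of $\F_q(x)$ of size $q^k$. By Lemma~\ref{lem:SZ}, $Q_0(x,\bff(x))=0$ with probability at most $mt/q^k$. This proves the theorem.\hfill$\square$

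\begin{rmk}
The last step needs little randomness. Suppose that the values of $\bff$ at $j<k$ points are fixed and known to the adversary when it chooses $Z$. These may include the secret. The same proof then gives failure probability at most $mt/q^{k-j}$.
\end{rmk}

\section{Concluding Remarks}

We have shown that a random interleaved Reed--Solomon codeword can be recovered at the collaborative decoding radius, no matter how the other points are arranged, provided they are independent of the codeword. This gives the multi-dealer scheme of~\cite{EBGHJ} a provably correct decoder, which runs in near-linear time when $t\le2k$. Three questions remain open.

\begin{itemize}
\item[1.] \emph{Removing the additive term.} The heuristic radius of Cohn and Heninger~\cite{CH} is $t>(N\kappa^c)^{1/(c+1)}$, and Theorem~\ref{thm:mult} falls short of it by about $\kappa$. Closing this gap would allow exponentially many dealers in $c$ even when $t=(1+\epsilon)k$.

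\item[2.] \emph{Failure probability.} For uniformly random errors, the failure probability of collaborative decoding decreases exponentially with the distance from the radius~\cite{SSB09}. It would be useful to have such a bound in Theorem~\ref{thm:main}, possibly for a modified decoder, since it would permit smaller fields.

\item[3.] \emph{Adaptive adversaries.} Theorem~\ref{thm:mult} tolerates an adversary who has seen up to $k-1$ shares of the dealer. We do not know whether the near-linear time decoder can be made to tolerate such an adversary.
\end{itemize}

\end{document}
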